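\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathscr H}
\newcommand{\cL}{\mathscr L}
\newcommand{\M}{\mathcal M}
\newcommand{\veps}{\varepsilon}
\newcommand*\di{\mathop{}\!\mathrm{d}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defin}[lemma]{Definition}
\newtheorem*{recall*}{Recall}

\begin{document}

\title{A short proof of Zador's theorem for rectifiable measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Zador's theorem} gives the exact asymptotics of the error made in approximating a measure on $\R^d$ by $N$ points. Ayd{\i}n extended it to $m$-rectifiable measures under a quantizability assumption, in answer to a conjecture of Graf and Luschgy, and proved two-sided bounds of the same type on metric measure spaces.

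We give short direct proofs of both results in their full generality. In the rectifiable case, one pointwise inequality, obtained by Lebesgue differentiation, yields both the sharp lower bound and the limiting distribution of quantizers, and an explicit construction yields the upper bound. The proof does not use the Euclidean Zador theorem, the theorems of Kirszbraun and Kneser, or an additivity theory for quantization coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Polish (complete and separable) metric space, let $p\in[1,\infty)$, and let $\M^p_+(X)$ be the set of finite Borel measures on $X$ with finite $p$th moments. A \emph{quantizer} is a nonempty finite set $S\subseteq X$. The \emph{quantization problem} for $\mu\in\M^p_+(X)$ is the minimization
\[ e_{N,p}(\mu):=\inf_{\#S\le N}V_p(\mu;S)^{1/p},\qquad V_p(\mu;S):=\int_X d(x,S)^p\di\mu(x). \]

For a measure on $\R^m$ with a finite moment of order greater than $p$, \emph{Zador's theorem} \cite{Zad82,BW82}, \cite[Thm.~6.2]{GL00} expresses the limit of $N^{1/m}e_{N,p}(\mu)$ through the density of $\mu$ and the constant
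\begin{equation}\label{eq:const}
C_{p,m}:=\inf_{N\in\N}N^{1/m}e_{N,p}\bigl(\cL^m|_{[0,1]^m}\bigr).
\end{equation}
Graf and Luschgy \cite[Rem.~13.13]{GL00} conjectured that a positive and finite limit also exists for $m$-rectifiable measures $\mu\ll\cH^m$ on $\R^d$. Ayd{\i}n \cite{Ayd25} showed that finiteness needs a further hypothesis, and computed the limit under such a hypothesis. Our main purpose is to give a simpler proof of this result, stated below as Theorem \ref{thm:rect}. We also reprove the two other Zador-type theorems of \cite{Ayd25}.

\subsection{Main definitions and results}

The definitions and the three theorems of this subsection are those of \cite{Ayd25}. Our contribution lies in the proofs.

\begin{defin}
For $s\in(0,\infty)$, the \emph{lower} and \emph{upper quantization coefficients} of $\mu\in\M^p_+(X)$ are
\[ \underline Q_{p,s}(\mu):=\liminf_{N\to\infty}N^{1/s}e_{N,p}(\mu),\qquad \overline Q_{p,s}(\mu):=\limsup_{N\to\infty}N^{1/s}e_{N,p}(\mu). \]
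We write $Q_{p,s}(\mu)$ when they agree. Quantizers $S_N$ with $\#S_N\le N$, indexed by an infinite subset of $\N$, are \emph{asymptotically optimal} if $N^{p/s}V_p(\mu;S_N)\to\underline Q_{p,s}(\mu)^p$.

We call $\mu$ \emph{$(p,s)$-quantizable} if $\mu_k\le\mu$ and $\mu_k(X)\to0$ together imply $\overline Q_{p,s}(\mu_k)\to0$.
\end{defin}

\subsubsection{Density bounds}
Put $\omega_s:=\pi^{s/2}/\Gamma(1+s/2)$. The lower and upper densities $\underline\vartheta(x)$ and $\overline\vartheta(x)$ of a measure $\nu$ are the lower and upper limits of $\nu(B_r(x))/(\omega_sr^s)$ as $r\to0$. Balls are open, and $0\cdot\infty=0$.

\begin{theorem}[{Density bounds, \cite[Thm.~1.4]{Ayd25}}]\label{thm:dens}
Let $\nu$ be a locally finite Borel measure on $X$, $s\in(0,\infty)$ and $\alpha:=\frac{s}{s+p}$. Let $\mu=\rho\nu+\mu^\bot\in\M^p_+(X)$, where $\mu^\bot\perp\nu$. Then
\[ \underline Q_{p,s}(\mu)^{\alpha p}\ge 2^{-\alpha p}\alpha^\alpha\int_X\rho^\alpha\,(\omega_s\overline\vartheta)^{\alpha-1}\di\nu. \]
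If $\mu$ is $(p,s)$-quantizable and $\underline\vartheta>0$ $\mu$-a.e., then also
\[ \overline Q_{p,s}(\mu)^{\alpha p}\le 2^{\alpha p}\int_X\rho^\alpha\,(\omega_s\underline\vartheta)^{\alpha-1}\di\nu. \]
\end{theorem}

The constants are the ones obtained in \cite{Ayd25}. We prove each inequality by one counting argument, applied to balls whose radii depend on their centers.

\subsubsection{Rectifiable measures}
A measure $\mu$ is \emph{countably $m$-rectifiable} if it is concentrated on countably many Lipschitz images of Borel subsets of $\R^m$. It need not be absolutely continuous with respect to the Hausdorff measure $\cH^m$, which is normalized to equal $\cL^m$ on $\R^m$. We write $\mu=\rho\cH^m+\mu^\bot$ with $\mu^\bot\perp\cH^m$.

\begin{theorem}[{Zador's theorem for rectifiable measures, \cite[Thm.~1.7]{Ayd25}}]\label{thm:rect}
Let $1\le m\le d$, let $\mu\in\M^p_+(\R^d)$ be countably $m$-rectifiable, and put $I:=\int\rho^{\frac m{m+p}}\di\cH^m\in[0,\infty]$.
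\begin{itemize}
\item[(i)] We have $\underline Q_{p,m}(\mu)\ge C_{p,m}I^{\frac{m+p}{mp}}$.
\item[(ii)] If $\mu$ is $(p,m)$-quantizable, then $Q_{p,m}(\mu)=C_{p,m}I^{\frac{m+p}{mp}}$.
\item[(iii)] If in addition $0<I<\infty$, then every asymptotically optimal sequence $(S_N)$ satisfies
\[ \frac1N\sum_{a\in S_N}\delta_a\rightharpoonup\frac1I\,\rho^{\frac m{m+p}}\cH^m \]
weakly, that is, in duality with bounded continuous functions.
\end{itemize}
\end{theorem}

The main step is Proposition \ref{prop:bennett}: quantizers with limiting point density $\varphi$ have rescaled error at least $C_{p,m}^p\int\rho\,\varphi^{-p/m}\di\cH^m$. To see this, we project the quantizers to $\R^m$ and add a sparse lattice. The rescaled distance functions then become uniformly bounded, and their weak limit can be estimated pointwise from the definition \eqref{eq:const} alone. H\"older's inequality now gives (i), and its equality case gives (iii). The upper bound comes from repeating a fixed configuration periodically, at a scale dictated by $\rho$.

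The same proof covers curves in any ambient space.

\begin{theorem}[{The case $m=1$, \cite[Thm.~1.8]{Ayd25}}]\label{thm:rect1}
For $m=1$, Theorem \ref{thm:rect} holds with any Polish metric space $X$ in place of $\R^d$.
\end{theorem}

\subsection{Historical notes}

Zador's theorem was carried over to Riemannian manifolds by Gruber \cite{Gru04}, Kloeckner \cite{Klo12} and Iacobelli \cite{Iac16}. Rectifiable curves were treated in \cite[Sect.~13]{GL00}. Hardin, Saff and Vlasiuk \cite{HSV20} treated compact, Ahlfors regular, rectifiable sets with continuous positive weights, the points being constrained to the set.

The proof of Theorem \ref{thm:rect} in \cite{Ayd25} begins with a calculus of quantization coefficients: subadditivity, superadditivity, stability, their countable versions, and a separate theorem on spatial distribution. It then transfers the full Euclidean theorem through bi-Lipschitz charts, applying Kirszbraun's theorem in both directions. The singular part is removed with Kneser's theorem on Minkowski content. None of these results is invoked below, and the Euclidean formula for quantizable measures is reproved as the case $m=d$. We keep two standard features of that proof: the decomposition into nearly flat pieces, and the use of a small fraction of the points on a remainder (Lemma \ref{lem:discard}, cf.~\cite[Lem.~6.5]{GL00}).

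The other devices we use also have precedents. The integral $\int\rho\,\varphi^{-p/m}$ originates with Bennett \cite{Ben48}. For Euclidean densities it was identified as a $\Gamma$-limit by Bouchitt\'e, Jimenez and Rajesh \cite{BJR02}. Adding a sparse grid and localizing to cubes is a method from the $\Gamma$-convergence of Euclidean location problems; see Mosconi and Tilli \cite{MT05} and Buttazzo, Santambrogio and Varchon \cite{BSV06}. Lemma \ref{lem:null} is the null case of Kneser's theorem \cite[3.2.39]{Fed69}, which we prove by a count of the kind used for Sard's theorem. For constant radii, the arguments of Section \ref{sect:dens} are those of \cite[Sect.~12]{GL00} and \cite[Sect.~4]{Klo12}. Selecting balls in order of increasing radius is familiar from facility location \cite{MP03}.

\subsection{Organization}
Section \ref{sect:prel} contains the one lemma in which quantizability is used. Theorem \ref{thm:dens} is proved in Section \ref{sect:dens}, and Theorems \ref{thm:rect} and \ref{thm:rect1} in Section \ref{sect:rect}. These two sections are independent of each other.

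\section{Preliminary properties}\label{sect:prel}

We assume throughout that $\mu\ne0$, and write $|A|:=\cL^m(A)$. Locally finite Borel measures on $X$ are $\sigma$-finite, outer regular, and inner regular with respect to compact sets.

By scaling, \eqref{eq:const} implies that every cube $W\subset\R^m$ and every quantizer $T\subset\R^m$ satisfy
\begin{equation}\label{eq:cube}
(\#T)^{p/m}\int_W d(u,T)^p\di u\ge C_{p,m}^p|W|^{1+p/m}.
\end{equation}
Also $C_{p,m}>0$, since $N$ balls of radius $(2\omega_mN)^{-1/m}$ cover at most half of the unit cube.

\begin{lemma}[Discarding small sets]\label{lem:discard}
Let $\mu$ be $(p,s)$-quantizable and $\beta,\gamma\in[0,\infty)$. Suppose there are Borel sets $Y$ with $\mu(X\setminus Y)$ arbitrarily small, each of which admits quantizers $S_r$, for small $r>0$, with
\[ \limsup_{r\to0}r^s\,\#S_r\le\beta,\qquad\limsup_{r\to0}r^{-p}\,V_p(\mu|_Y;S_r)\le\gamma. \]
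Then $\overline Q_{p,s}(\mu)^p\le\beta^{p/s}\gamma$.
\end{lemma}
\begin{proof}
We may assume $\beta>0$. Fix $0<\delta<\frac12$ and define $r=r(N)$ by $\beta r^{-s}=(1-2\delta)N$. For large $N$ we have $\#S_r\le(1-\delta)N$, which leaves $\lfloor\delta N\rfloor$ points for $X\setminus Y$. Hence
\[ \overline Q_{p,s}(\mu)^p\le(1-2\delta)^{-p/s}\beta^{p/s}\gamma+\delta^{-p/s}\,\overline Q_{p,s}(\mu|_{X\setminus Y})^p. \]
Let $\mu(X\setminus Y)\to0$, and then $\delta\to0$.
\end{proof}

\section{Density bounds on metric measure spaces}\label{sect:dens}

For a Borel measure $\tau$, the function $(x,r)\mapsto\tau(B_r(x))$ is lower semicontinuous, and it is monotone in $r$. The densities and the sets $Y_k$ below can therefore be defined using rational $r$ only, and are Borel.

\subsection{Proof of the lower bound in Theorem \ref{thm:dens}}

Put $f_0:=\rho^\alpha(\omega_s\overline\vartheta)^{\alpha-1}$. Consider a measure $\tau=f\nu|_K$, where $K$ is compact and $f$ is continuous on $K$ with $0<f<f_0$. The supremum of $\tau(K)$ over such measures is $\int f_0\di\nu$, as one sees by restricting simple functions to compact subsets of their level sets. So it suffices to show
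\begin{equation}\label{eq:denslow}
\underline Q_{p,s}(\mu)^p\ge2^{-p}\alpha\,\tau(K)^{1+p/s}.
\end{equation}

On $K$ we have $\rho>0$, and we set $h:=(f/\rho)^{1/p}$, so that $h^{-p}\tau\le\mu$. The inequality $f<f_0$ reads $fh^s\omega_s\overline\vartheta<1$. As $f$ is continuous, the sets
\[ Y_k:=\{x\in K\mid h(x)\le k,\ \tau(B_{rh(x)}(x))\le r^s\text{ for all }0<r<1/k\} \]
therefore increase to $K$.

Let $a\in X$ and $2r<1/k$. We claim that $\Delta:=\{x\in Y_k\mid d(x,a)<rh(x)\}$ has $\tau(\Delta)\le(2r)^s$. Suppose $\Delta\neq\emptyset$ and put $H:=\sup_\Delta h$. Every $y\in\Delta$ satisfies $\Delta\subseteq B_{2rH}(y)$. Hence $\tau(\Delta)\le(2rH/h(y))^s$ when $h(y)$ is close to $H$, and the claim follows as $h(y)\to H$.

Put $t:=\tau(Y_k)$ and $r_N:=\frac12(t/N)^{1/s}$. If $2r_N<1/k$ and $\#S\le N$, the claim and the layer cake formula give
\[ V_p(\mu;S)\ge\int_{Y_k}\Bigl(\frac{d(x,S)}{h(x)}\Bigr)^p\di\tau(x)\ge\int_0^{r_N}pr^{p-1}\bigl(t-N(2r)^s\bigr)\di r=\alpha\,t\,r_N^p. \]
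Multiply by $N^{p/s}$, then let $N\to\infty$ and $k\to\infty$ to obtain \eqref{eq:denslow}. \qed

\subsection{Proof of the upper bound in Theorem \ref{thm:dens}}

Now put $f_0:=\rho^\alpha(\omega_s\underline\vartheta)^{\alpha-1}$. We may assume $J:=\int f_0\di\nu<\infty$. Let $Z$ be a $\nu$-null Borel set carrying $\mu^\bot$, and fix $\eta>0$. There is a lower semicontinuous $f\colon X\to(0,\infty]$ such that
\[ f\ge f_0,\qquad f=\infty\text{ on }Z,\qquad\int f\di\nu\le J+\eta. \]
Indeed, add to $f_0+\infty\cdot\mathbf 1_Z$ a positive function with small integral, write the result as $\sum_jc_j\mathbf 1_{A_j}$ with $c_j>0$, and replace each $A_j$ by a slightly larger open set.

Let $\tau:=f\nu$. On $X':=\{\underline\vartheta>0\}$, which has full $\mu$-measure, put $h_0:=(f\omega_s\underline\vartheta)^{-1/s}\in[0,\infty)$. There we have $\rho h_0^p\le f_0$, and $h_0=0$ on $Z\cap X'$, so $\int h_0^p\di\mu\le J$. Let $h(x)$ be the least integer multiple of $\eta$ strictly greater than $h_0(x)$. By lower semicontinuity, $\liminf_{r\to0}r^{-s}\tau(B_r(x))\ge h_0(x)^{-s}$ on $X'$. Thus the sets
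\[ Y_k:=\{x\in X'\mid\tau(B_{rh(x)}(x))\ge r^s\text{ for all }0<r<1/k\} \]
increase to $X'$.

For $r<1/k$, select balls $B_{rh(a)}(a)$ with $a\in Y_k$ one at a time, always taking one of least radius among those disjoint from all balls selected so far. Each has $\tau$-measure at least $r^s$, so the process stops with a set $S_r$ of at most $(J+\eta)r^{-s}$ centers. For $x\in Y_k$, the ball $B_{rh(x)}(x)$ meets a selected ball. The first such ball has radius at most $rh(x)$, because $x$ was still available at that step. Hence $d(x,S_r)\le2rh(x)$ on $Y_k$, and Lemma \ref{lem:discard} gives
\[ \overline Q_{p,s}(\mu)\le2(J+\eta)^{1/s}\|h\|_{L^p(\mu)}\le2(J+\eta)^{1/s}\bigl(J^{1/p}+\eta\,\mu(X)^{1/p}\bigr). \]
Let $\eta\to0$, and note that $\frac1s+\frac1p=\frac1{\alpha p}$. \qed

\section{Zador's theorem for rectifiable measures}\label{sect:rect}

Until Section \ref{sect:curves}, $X=\R^d$ and $\mu$ is as in Theorem \ref{thm:rect}. We need the following textbook facts.

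\begin{recall*}[Lipschitz maps]
A Lipschitz map from a subset of $\R^m$ to $\R^d$ extends, coordinate by coordinate, to a Lipschitz map $F\colon\R^m\to\R^d$. For such $F$:
\begin{itemize}
\item[(a)] $\cH^m$-almost all of $F(\R^m)$ is covered by countably many $m$-dimensional $C^1$ submanifolds \cite[3.2.29]{Fed69}.
\item[(b)] If $A$ is compact and $\cH^m(F(A))=0$, then at a.e.\ $u\in A$ the differential $DF(u)$ exists and has a nontrivial kernel. This follows from Rademacher's theorem and the area formula \cite[3.1.6, 3.2.3]{Fed69}.
\end{itemize}
\end{recall*}

Lipschitz maps extend to the closures of their domains, so $\mu$ is concentrated on a set $\Sigma=\bigcup_jF_j(A_j)$ with $F_j$ Lipschitz and $A_j\subset\R^m$ compact. Let $Z\subseteq\Sigma$ be an $\cH^m$-null Borel set carrying $\mu^\bot$. Choose $\rho$ Borel, finite, and zero outside $\Sigma\setminus Z$. With $E:=\{\rho>0\}$, we then have $\mu|_E=\rho\cH^m$, and $\cH^m|_E$ is $\sigma$-finite.

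\begin{defin}
Let $\lambda>1$. A set $K\subseteq X$ is \emph{$\lambda$-flat} if there is a $1$-Lipschitz map $P\colon X\to\R^m$ such that $d(x,y)\le\lambda|P(x)-P(y)|$ for all $x,y\in K$.
\end{defin}

Subsets and closures of $\lambda$-flat sets are $\lambda$-flat. If $K$ is compact and $\lambda$-flat, then
\begin{equation}\label{eq:push}
\cL^m|_{P(K)}\le P_\#(\cH^m|_K)\le\lambda^m\cL^m|_{P(K)}.
\end{equation}

\begin{lemma}[Flat pieces]\label{lem:flat}
For every $\lambda>1$, countably many disjoint compact $\lambda$-flat sets $K_i\subseteq E$, with $\sup_{K_i}\rho\le\lambda\inf_{K_i}\rho$, cover $\mu$-almost all of $E$.
\end{lemma}
\begin{proof}
Each point of a $C^1$ submanifold has a $\lambda$-flat relative neighborhood, with $P$ the orthogonal projection onto the tangent space. By (a), countably many $\lambda$-flat Borel sets cover $\mu$-almost all of $E$. Make them disjoint, intersect them with the sets $\{\lambda^k\le\rho<\lambda^{k+1}\}$, $k\in\Z$, and use inner regularity to exhaust each piece by disjoint compact sets.
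\end{proof}

\subsection{Lower bound}

Let $S_N$ be quantizers with $\#S_N\le N$, and put $\pi_N:=\frac1N\sum_{a\in S_N}\delta_a$. Along a subsequence, $\pi_N$ converges vaguely to a measure $\pi$ with $\pi(X)\le1$. The convergence is weak if $\pi(X)=1$. In any case,
\begin{equation}\label{eq:vague}
\inf_{U\supseteq L\text{ open}}\ \limsup_{N\to\infty}\pi_N(U)\le\pi(L)\qquad\text{for every compact }L\subseteq X.
\end{equation}
Let $\varphi$ be the density of the absolutely continuous part of $\pi|_E$ with respect to $\cH^m|_E$.

\begin{prop}[Bennett-type inequality]\label{prop:bennett}
Along this subsequence,
\[ \liminf_{N\to\infty}N^{p/m}V_p(\mu;S_N)\ge C_{p,m}^p\int_E\varphi^{-p/m}\di\mu. \]
\end{prop}
\begin{proof}
Let $K\subseteq E$ be compact and $\lambda$-flat with map $P$, and let $\delta>0$. It suffices to prove
\begin{equation}\label{eq:piece}
\liminf_{N\to\infty}N^{p/m}V_p(\mu|_K;S_N)\ge C_{p,m}^p\int_K(\lambda^m\varphi+\delta)^{-p/m}\di\mu,
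\end{equation}
since we can then sum over the sets of Lemma \ref{lem:flat} and let $\delta\to0$ and $\lambda\to1$.

Put $r_N:=(\delta N)^{-1/m}$, $\veps_N:=\sqrt m\,r_N$, and
\[ T_N:=P\bigl(\{a\in S_N\mid d(a,K)\le\veps_N\}\bigr)\cup r_N\Z^m,\qquad g_N:=N^{p/m}d(\cdot,T_N)^p. \]
The lattice ensures that $d(\cdot,T_N)\le\veps_N$, so $(g_N)$ is bounded in $L^\infty(\R^m)$. Moreover, $d(P(x),T_N)\le d(x,S_N)$ for $x\in K$. This is clear if $d(x,S_N)>\veps_N$, and otherwise $T_N$ contains the image of a point of $S_N$ nearest to $x$. Pass to a subsequence which realizes the lower limit in \eqref{eq:piece} and along which $g_N$ converges weakly-$*$ to some $g$. By \eqref{eq:push}, $P_\#(\mu|_K)$ has a density in $L^1(\R^m)$, so
\begin{equation}\label{eq:weak}
\lim_{N\to\infty}N^{p/m}V_p(\mu|_K;S_N)\ge\lim_{N\to\infty}\int_Kg_N\circ P\di\mu=\int_Kg\circ P\di\mu.
\end{equation}

It remains to bound $g$ pointwise. On a closed cube $W\subset\R^m$, the function $g_N$ depends only on the points of $T_N$ within distance $\veps_N$ of $W$. Of these, $(\delta|W|+o(1))N$ belong to the lattice. The others are images of points $a\in S_N$ with $d(a,K)\le\veps_N$ and $d(P(a),W)\le\veps_N$. As $K$ is compact, all such $a$ eventually lie in any given neighborhood of $K\cap P^{-1}(W)$. By \eqref{eq:vague}, their number is at most $(\kappa(W)+o(1))N$, where $\kappa:=P_\#(\pi|_K)$. Thus \eqref{eq:cube} gives in the limit
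\[ \Bigl(\frac{\kappa(W)}{|W|}+\delta\Bigr)^{p/m}\frac1{|W|}\int_Wg\di u\ge C_{p,m}^p. \]
Shrink $W$ to its center. By Lebesgue's differentiation theorem, $g\ge C_{p,m}^p(\psi+\delta)^{-p/m}$ a.e., where $\psi$ is the density of the absolutely continuous part of $\kappa$.

Finally, $P$ sends the $\cH^m$-singular part of $\pi|_K$ to a singular measure. Since $P|_K$ is injective, \eqref{eq:push} then shows that $\psi\circ P\le\lambda^m\varphi$ holds $\cH^m$-a.e.\ on $K$. Inserting these bounds in \eqref{eq:weak} proves \eqref{eq:piece}.
\end{proof}

\subsection{Upper bounds}

We give one construction for flat pieces and one for null sets.

\begin{lemma}[Periodic quantizers]\label{lem:tile}
Let $T\subset\R^m$ be a quantizer, $n:=\#T$ and $v:=\int_{[0,1]^m}d(u,T)^p\di u$. Every nonempty compact $A\subset\R^m$ contains quantizers $T_r$ with
\[ \limsup_{r\to0}r^m\,\#T_r\le n|A|,\qquad\limsup_{r\to0}r^{-p}\int_Ad(u,T_r)^p\di u\le v|A|. \]
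\end{lemma}
\begin{proof}
Since $A$ is compact, the total volume of the cubes $r(z+[0,1]^m)$, $z\in\Z^m$, that meet $A$ tends to $|A|$. Hence the union $T_r'$ of the corresponding sets $r(z+T)$ satisfies both estimates. Let $T_r$ be obtained by moving each point of $T_r'$ to a nearest point of $A$.

Let $u\in A$, and let $a\in T_r'$ be nearest to $u$. The point $a$ is moved by $d(a,A)\le|u-a|\le cr$, where $c$ depends only on $T$. If $u$ is a Lebesgue density point of $A$, then in fact $d(a,A)=o(r)$. Therefore $r^{-p}\bigl(d(u,T_r)^p-d(u,T_r')^p\bigr)_+$ is uniformly bounded on $A$ and tends to zero a.e. By dominated convergence, $T_r$ also satisfies both estimates.
\end{proof}

\begin{lemma}[Null sets]\label{lem:null}
Let $A\subset\R^m$ be compact and $F\colon A\to X$ Lipschitz. A compact set $L\subseteq F(A)$ with $\cH^m(L)=0$ can be covered by $o(r^{-m})$ sets of diameter at most $r$, as $r\to0$.
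\end{lemma}
\begin{proof}
Replace $A$ by $F^{-1}(L)$. After extending and rescaling, $F$ is $1$-Lipschitz on $\R^m$. Fix $R\ge1$ and partition $\R^m$ into cubes of side $Rr$. For $u$ in such a cube $W$, let $n_r(u)$ be the least number of sets of diameter at most $r$ needed to cover $F(A\cap W)$. Writing $c_m$ for constants depending only on $m$, we have $n_r\le c_mR^m$, and $n_r(u)=0$ when $d(u,A)>\sqrt m\,Rr$.

By (b), for a.e.\ $u\in A$ there is a unit vector $e$ with $DF(u)e=0$. Cut the cube $W\ni u$ into at most $c_mR^{m-1}$ tubes parallel to $e$, with cross-sections of diameter at most $r/2$. For $w,w'$ in the same tube,
\[ |F(w)-F(w')|\le|DF(u)(w-w')|+o(r)\le r/2+o(r). \]
Hence $n_r(u)\le c_mR^{m-1}$ for small $r$. The total number of sets used to cover $L$ is $(Rr)^{-m}\int n_r\di u$, and the reverse Fatou lemma gives
\[ \limsup_{r\to0}R^{-m}\int n_r\di u\le c_m|A|/R. \]
Since $R$ is arbitrary, the lemma follows.
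\end{proof}

\subsection{Proof of Theorem \ref{thm:rect}}

Put $\alpha:=\frac m{m+p}$.

(i) We may assume $\underline Q_{p,m}(\mu)<\infty$. Take an asymptotically optimal sequence, and let $\pi$ and $\varphi$ be associated with a subsequence as above. By Proposition \ref{prop:bennett}, $\varphi>0$ $\cH^m$-a.e.\ on $E$. H\"older's inequality, the same proposition and $\int_E\varphi\di\cH^m\le1$ then give
\begin{equation}\label{eq:holder}
I\le\Bigl(\int_E\rho\,\varphi^{-p/m}\di\cH^m\Bigr)^\alpha\Bigl(\int_E\varphi\di\cH^m\Bigr)^{1-\alpha}\le\biggl(\frac{\underline Q_{p,m}(\mu)}{C_{p,m}}\biggr)^{\alpha p}.
\end{equation}

(ii) By (i), only the upper bound is needed, and we may assume $I<\infty$. Fix $\lambda>1$, and let $T$, $n$, $v$ be as in Lemma \ref{lem:tile}. Let $K$ be one of the sets of Lemma \ref{lem:flat}, with map $P$, and choose $h>0$ such that $h^{-m-p}\le\rho\le\lambda h^{-m-p}$ on $K$. By \eqref{eq:push}, the set $A:=P(K)$ satisfies
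\[ h^{-m}|A|\le I_K:=\int_K\rho^\alpha\di\cH^m. \]
Take $T_{hr}\subseteq A$ from Lemma \ref{lem:tile} and lift it to $S_r^K:=(P|_K)^{-1}(T_{hr})$. On $K$ we have $d(x,S^K_r)\le\lambda\,d(P(x),T_{hr})$. Using \eqref{eq:push} again, we obtain
\[ \limsup_{r\to0}r^m\,\#S_r^K\le nI_K,\qquad\limsup_{r\to0}r^{-p}\,V_p(\mu|_K;S_r^K)\le\lambda^{m+p+1}vI_K. \]

Let $Y$ be the union of finitely many of the sets $K$ and finitely many compact sets $L_j\subseteq Z\cap F_j(A_j)$. By inner regularity, $\mu(X\setminus Y)$ can be made arbitrarily small. By Lemma \ref{lem:null}, each $L_j$ lies within distance $(\lambda-1)r$ of a set of $o(r^{-m})$ points. Let $S_r$ consist of these points together with the sets $S_r^K$. Since $\sum_KI_K\le I$, Lemma \ref{lem:discard} yields
\[ \overline Q_{p,m}(\mu)^p\le(nI)^{p/m}\bigl(\lambda^{m+p+1}vI+(\lambda-1)^p\mu(X)\bigr). \]
Let $\lambda\to1$ and take the infimum over $T$. By \eqref{eq:const}, $\inf_Tn^{p/m}v=C_{p,m}^p$, so $\overline Q_{p,m}(\mu)^p\le C_{p,m}^pI^{1+p/m}$.

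(iii) Let $\pi$ be any subsequential vague limit of $(\pi_N)$. By (ii), both inequalities in \eqref{eq:holder} are equalities. The second forces $\int_E\varphi\di\cH^m=1$. The first forces $\rho\,\varphi^{-p/m}$ to be a constant multiple of $\varphi$, so $\varphi=\rho^\alpha/I$ a.e.\ on $E$. As $\pi(X)\le1$, it follows that $\pi=I^{-1}\rho^\alpha\cH^m$. This is a probability measure, so the subsequence converges weakly. The limit does not depend on the subsequence, so the whole sequence converges. \qed

\subsection{Proof of Theorem \ref{thm:rect1}}\label{sect:curves}

The assumption $X=\R^d$ was used in three places: to find flat sets in Lemma \ref{lem:flat}, to differentiate $F$ in Lemma \ref{lem:null}, and to extract $\pi$. We check each for $m=1$ and $X$ Polish. Embed $X$ isometrically in $\ell^\infty$, and extend the parametrizations coordinatewise to Lipschitz maps $F\colon\R\to\ell^\infty$.

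\begin{recall*}[{Metric derivative, \cite[Thm.~2, Lem.~4, Thm.~7]{Kir94}}]
The limit $|\dot F|(u):=\lim_{w\to u}\|F(w)-F(u)\|/|w-u|$ exists for a.e.\ $u$, and for Borel $A\subseteq\R$,
\[ \int_A|\dot F|\di u=\int\#(A\cap F^{-1}(y))\di\cH^1(y). \]
Given $\lambda>1$, almost all of $\{|\dot F|>0\}$ is covered by countably many Borel sets $D$, on each of which $c|u-w|\le\|F(u)-F(w)\|\le\lambda c|u-w|$ for some $c=c(D)>0$.
\end{recall*}

The sets $F(D)$ cover $\cH^1$-almost all of $F(\R)$. The function $P(F(u)):=cu$ is $1$-Lipschitz on $F(D)$, and $x\mapsto\inf_{y\in F(D)}\bigl(P(y)+\|x-y\|\bigr)$ is a $1$-Lipschitz extension of it. Thus $F(D)\cap X$ and its closure are $\lambda$-flat, and Lemma \ref{lem:flat} holds.

In Lemma \ref{lem:null}, the area formula above gives $|\dot F|(u)=0$ for a.e.\ $u\in A$. For such $u$, the image of the interval $W\ni u$ has diameter $o(r)$. So $n_r(u)\le1$ for small $r$, which is the required bound.

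Lastly, $X$ is homeomorphic to a Borel subset of the Hilbert cube. A subsequence of $(\pi_N)$ converges weakly on this compact space, and we let $\pi$ be the restriction of the limit to $X$. The portmanteau theorem for closed sets gives \eqref{eq:vague}. If $\pi(X)=1$, the portmanteau theorem for open sets gives weak convergence on $X$.

The rest of the proof of Theorem \ref{thm:rect} applies unchanged. \qed

\end{document}
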